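# CRITICAL THRESHOLDS IN 2D EULER-POISSON EQUATIONS WITH GLOBAL FORCING

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction and statement of main results. 2. Closure of the global forcing. 3. 2D EP with zero background. 4. 2D EP with non-zero background. 5. Stability of the thresholds.

ABSTRACT. We determine sharp critical thresholds for the two-dimensional pressureless Euler-Poisson equations, with the full nonlocal force and without symmetry. They hold on an infinite-dimensional invariant family of charged clouds. The family contains clouds of every smooth convex shape, with any normal boundary velocity. It also contains the uniform disc with any velocity of constant divergence and vorticity. On this family the Riesz forcing closes exactly, and global regularity is equivalent to an explicit pointwise inequality. For the disc without background, the true sub-critical region strictly contains the one found by Liu and Tadmor for their restricted model. With background, large vorticity does not prevent breakdown, contrary to that model. Transversal breakdown persists under all small perturbations of shape, density and velocity, and so does global regularity when the background vanishes.

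## 1. INTRODUCTION AND STATEMENT OF MAIN RESULTS

The subject of this paper is the planar Euler-Poisson (EP) system

$$\partial_t\rho+\nabla\cdot(\rho U)=0, \tag{1.1}$$
$$\partial_t(\rho U)+\nabla\cdot(\rho U\otimes U)=-k\rho\nabla\phi, \tag{1.2}$$
$$-\Delta\phi=\rho-c. \tag{1.3}$$

It describes a cold charged fluid of density $\rho$ and velocity $U=(u,v)$. The fluid repels itself, $k>0$, and is attracted by a uniform background $c\ge0$. The critical threshold problem is to decide which initial data stay smooth and which break down.

In one dimension this problem was solved by Engelberg, Liu and Tadmor [9]. In two dimensions the velocity gradient $M=\nabla U$ evolves along particle paths by

$$\dot M+M^2=k\,\nabla\otimes\nabla\Delta^{-1}(\rho-c), \tag{1.4}$$

and the Riesz matrix on the right depends on the density everywhere. Liu and Tadmor [14] replaced it by its isotropic part $\frac k2(\rho-c)I$. For the resulting Restricted Euler-Poisson (REP) system they found explicit thresholds in terms of the density, the divergence $d=u_x+v_y$, and the squared spectral gap
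$$\Gamma=(\operatorname{tr}M)^2-4\det M.$$
They left the global forcing open, and suggested that it might provide further balance.

Later work has followed several routes. The restricted model was studied in three dimensions in [13]. For radial solutions of the full system, thresholds were obtained in [19, 18, 2] when $c=0$. When $c>0$, radial solutions were shown to break down outside an exceptional class, in dimensions other than one and four [3, 16]. Affine flows, whose dynamics is finite dimensional, are studied in [17]. Without symmetry there are one-sided results. These include breakdown for attractive forces [4], global existence for small densities with expanding velocities in related models [10, 7, 5], and criteria that assume a bound on the Riesz term [12]. We know of no sharp threshold for (1.1)-(1.3) beyond one-dimensional, radial and affine flows.

We obtain such thresholds for *clouds*. The density of a cloud is positive and Hölder continuous on the closure of a Jordan domain, which moves with the fluid, and it vanishes outside. The potential is
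$$\phi=-\tfrac1{2\pi}\ln|\cdot|*\rho+\tfrac c4|x|^2.$$
As for the bulk solutions of [3], the velocity is needed only on the cloud.

Identify $\mathbb R^2$ with $\mathbb C$. Label the particles by the closed unit disc $\overline D$ so that the total mass $m$ is uniform in the labels. If $Z(t,a)$ is the position of particle $a$ and $J=\det\nabla Z$, then $\rho\circ Z=m/(\pi J)$ and $U\circ Z=\dot Z$. The system becomes

$$\ddot Z+\nu^2Z=\kappa\,\mathcal G[Z],\qquad \overline{\mathcal G[Z](a)}=\frac1\pi\int_D\frac{dA(b)}{Z(a)-Z(b)}, \tag{1.5}$$

where $\nu^2=kc/2$ and $\kappa=km/(2\pi)$. Dots denote time derivatives and primes denote complex derivatives.

Fix $0<\alpha<1$ and set
$$X=C^{1,\alpha}(\overline D;\mathbb C),\qquad \mathcal O=\{Z\in X:\ Z\text{ is injective and }J>0\}.$$
A solution is *smooth* as long as it is a $C^2$ curve in $\mathcal O$. Every cloud with $C^{1,\alpha}$ boundary and positive $C^\alpha$ density has a labelling in $\mathcal O$: compose a Riemann map with a map of Dacorogna and Moser [6].

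We call the initial data *Ptolemaic* if

$$Z(0,a)=g_0a+h_0(\bar a),\qquad \dot Z(0,a)=g_1a+h_1(\bar a),\qquad \max_{\overline D}|h_0'|<|g_0|, \tag{1.6}$$

where $g_0,g_1\in\mathbb C$ and $h_0,h_1\in X$ are holomorphic in $D$. The name and the form of the map come from the incompressible vortices of Abrashkin and Yakubovich [1].

**Theorem 1.1.** *[2D EP with global forcing]. Let $k>0$ and $c\ge0$. The solution with Ptolemaic data is $Z=g(t)a+h(t,\bar a)$, where*
$$\ddot g+\nu^2g=\frac{\kappa}{\bar g},\quad g(0)=g_0,\quad \dot g(0)=g_1,\qquad h=h_0\cos\nu t+h_1\frac{\sin\nu t}{\nu}, \tag{1.7}$$
*and $h=h_0+th_1$ if $c=0$. It is smooth for all time if and only if*
$$|h'(t,a)|<|g(t)|\qquad\text{for all }t\ge0,\ a\in\overline D. \tag{1.8}$$
*Otherwise the density blows up at the first time when (1.8) fails.*

*Every smooth bounded convex domain, with any smooth normal velocity of its boundary and any total mass, is realized by Ptolemaic data.*

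One subfamily can be compared directly with [14]. By *disc data* we mean a constant density $\rho_0$ on a disc, together with any $C^{1,\alpha}$ velocity of constant divergence $d_0$ and constant vorticity $\omega_0=v_x-u_y$. All irrotational, divergence-free velocities are included. The spectral gap $\Gamma_0(x)$ varies over the disc, and we write $\Gamma_{\max}$ for its maximum.

**Theorem 1.2.** *[2D EP with zero background]. Consider disc data with $c=0$, and let $R$ solve*
$$\ddot R=\frac{k\rho_0}{2R}+\frac{\omega_0^2}{4R^3},\qquad R(0)=1,\quad \dot R(0)=\frac{d_0}2.$$

*(i) The solution is smooth for all time if and only if*
$$\Gamma_{\max}<\Gamma_*(\rho_0,d_0,\omega_0):=4\min_{t>0}\frac{R(t)^2}{t^2}-\omega_0^2.$$

*(ii) If $\omega_0=0$ and $\Gamma_{\max}>0$, this condition reads*
$$\Psi\Big(\frac{d_0}{2\sqrt{k\rho_0}}\Big)>\Psi(y)-\frac{e^{y^2}}{2y},\qquad y=\sqrt{\frac{\Gamma_{\max}}{4k\rho_0}},\qquad \Psi(y):=\int_0^ye^{s^2}ds.$$

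*(iii) If the REP solution with data $(\rho_0,\nabla U_0(x))$ is global for every $x$ in the closed disc, then the EP solution is global. The converse is false.*

**Theorem 1.3.** *[2D EP with nonzero background]. Consider disc data with $c>0$. Let $\Sigma_*\le 2kc$ be the smallest positive root of*
$$d_0^2=(\Sigma-\omega_0^2)\Big(1-\frac{2kc}{\Sigma}\Big)+2k\rho_0\ln\frac{2kc}{\Sigma}. \tag{1.9}$$

*(i) If $\Gamma_{\max}+\omega_0^2<\Sigma_*$, the solution is smooth for all time.*

*(ii) If $\Gamma_{\max}+\omega_0^2>\Sigma_*$, the density blows up in finite time, provided $(\rho_0,d_0,\omega_0)$ lies outside a resonant set of measure zero.*

The last theorem concerns perturbations with no structure at all.

**Theorem 1.4.** *[Stability of the thresholds]. Fix Ptolemaic data. Neighborhoods refer to the triple $(Z(0),\dot Z(0),m)$ in $X\times X\times\mathbb R^+$.*

*(i) If $c=0$ and (1.8) holds, then all data in some neighborhood have global smooth solutions.*

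*(ii) Let $c\ge0$. Suppose (1.8) first fails at time $T$, and that it fails transversally, meaning $\dot J(T,a)<0$ wherever $J(T,a)=0$. Then all data in some neighborhood break down, at a time that tends to $T$ as the neighborhood shrinks. At that time either the density blows up or the cloud runs into itself.*

*For disc data with $c=0$, the hypothesis of (ii) holds whenever $\Gamma_{\max}>\Gamma_*$.*

We add some comments.

1. For $c=0$, all disc data off the surface $\Gamma_{\max}=\Gamma_*$ share their fate with a full neighborhood. This explicit surface therefore lies on the true boundary between global regularity and breakdown in the whole phase space.

2. Theorem 1.2 confirms, for disc data, the additional balance anticipated in [14]. When $d_0=\omega_0=0$, the restricted threshold is $\Gamma=2k\rho_0$ and the true one is $\Gamma_*=3.416\ldots\,k\rho_0$.

3. With background the comparison is different. The REP solution is global whenever $\Gamma_0\le0$ and $\rho_0>0$ [14, Theorem 1.2]. By Theorem 1.3, non-resonant disc data break down once the shear $\Gamma_0+\omega_0^2$ exceeds $2kc$ somewhere, however large the vorticity. The same theorem gives an infinite-dimensional family of global solutions with $c>0$ that are neither radial nor affine.

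4. The identity in Lemma 2.3 is the Biot-Savart identity that underlies the vortices of [1], where $h$ is fixed and $g$ rotates uniformly. What is new here is that these maps form an invariant manifold for the compressible dynamics (1.5), together with the resulting thresholds and their stability.

5. We do not classify all initial data. The explicit formulae hold on the Ptolemaic manifold, and the density jumps at the edge of the cloud. We make no claim that the global solutions with $c>0$ are stable. □

Section 2 sets up (1.5) as an ordinary differential equation in $X$ and computes the force on Ptolemaic maps. Sections 3 and 4 evaluate the threshold for $c=0$ and for $c>0$. Section 5 treats general perturbations.

## 2. CLOSURE OF THE GLOBAL FORCING

We use the Cauchy and Beurling transforms
$$\mathcal Cf(z)=\frac1\pi\int\frac{f(y)}{z-y}\,dA(y),\qquad \mathcal Bf(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{(z-y)^2}\,dA(y).$$
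They satisfy $\partial_{\bar z}\mathcal Cf=f$ and $\partial_z\mathcal Cf=\mathcal Bf$. Given $Z\in\mathcal O$, put $\Omega=Z(D)$, and let $f=(1/J)\circ Z^{-1}$ on $\Omega$ and $f=0$ outside. Then
$$\overline{\mathcal G[Z]}=(\mathcal Cf)\circ Z. \tag{2.1}$$

### 2.1. Local existence.

We need the following Schauder estimate [15, Main Lemma]. Let $V$ be a bounded domain with $C^{1,\beta}$ boundary and let $\varphi\in C^\beta(\overline V)$. Then $\mathcal B(\varphi\mathbf 1_V)$ belongs to $C^\beta(V)$ and to $C^\beta(\mathbb C\setminus\overline V)$, with norms at most $C\|\varphi\|_{C^\beta}$. The proof there shows that $C$ depends only on $\beta$, the diameter of $V$ and the $C^{1,\beta}$ character of $\partial V$.

The next lemma tracks this estimate as the Jacobian degenerates.

**Lemma 2.1.** *Let $0<\beta<1$, $A\ge1$, $0<\delta\le\frac12$ and $H\ge2$. Let $Z\in C^{1,\beta}(\overline D)$ be injective, with $|\nabla Z|\le A$, $J\ge\delta$ and $[\nabla Z]_\beta\le H$. Then, with $C=C(\beta,A)$,*
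$$\|\mathcal G[Z]\|_{C^1}\le \frac C\delta\ln\frac H\delta,\qquad [\nabla\mathcal G[Z]]_\beta\le \frac{CH}{\delta^{2+\beta}}\ln\frac H\delta. \tag{2.2}$$

*Proof.* Clearly $|\mathcal Cf|\le C/\delta$. Extend $Z$ to the plane with $[\nabla Z]_\beta\le CH$. For a small constant $\theta=\theta(\beta,A)$ set
$$\lambda=(\theta\delta/H)^{1/\beta},\qquad r=\theta\delta\lambda,$$
so that $r^{-\beta}=CH\delta^{-1-\beta}$.

*Step 1: one piece of the cloud.* Let $a\in\overline D$. The least singular value of $\nabla Z(a)$ is at least $\delta/A$, and $|\nabla Z-\nabla Z(a)|\le C\theta\delta$ on $B(a,\lambda)$. Hence
$$|Z(b)-Z(b')|\ge\frac{\delta}{2A}|b-b'|\qquad\text{on }B(a,\lambda), \tag{2.3}$$
and the image of $B(a,\lambda/4)$ contains $B(Z(a),100r)$.

The arc $\partial D\cap B(a,\lambda)$, if it is not empty, is mapped to a curve of speed at least $\delta/(2A)$. The unit tangent of this curve oscillates by at most $C\theta$. Its Hölder constant in arclength is at most $CH\delta^{-1-\beta}\le C\theta r^{-\beta}$.

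Set $\Omega_a=Z(D\cap B(a,\lambda/4))$. Inside $B(Z(a),100r)$, this set is therefore either the whole disc or one side of a nearly flat graph. After dilation by $1/r$, the $C^{1,\beta}$ character of the graph is uniformly bounded. On $\Omega_a$ we have
$$|f|\le\delta^{-1},\qquad [f]_\beta\le CH\delta^{-2-\beta}\le C\delta^{-1}r^{-\beta}.$$

*Step 2: only boundedly many pieces are close together.* Fix $a_0\in D$ and $z_0=Z(a_0)$. Complete $a_0$ to a maximal $\lambda/2$-separated family $a_0,\dots,a_N$ in the set $\{b\in\overline D:|Z(b)-z_0|<10r\}$.

Each $b$ in this set lies within $\lambda/2$ of some $a_i$. By (2.3), it then lies within $40A\theta\lambda<\lambda/4$ of $a_i$. So the sets $\Omega_{a_i}$ cover $\Omega\cap B(z_0,10r)$. They are disjoint because $Z$ is injective. By Step 1, each has area at least $r^2$ inside $B(z_0,20r)$. Thus $N\le C$.

*Step 3: the estimate.* Take a cutoff $\chi$ supported in $B(z_0,10r)$, equal to $1$ on $B(z_0,5r)$, with $|\nabla\chi|\le1/r$. Write
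$$f=\sum_i\chi f\mathbf 1_{\Omega_{a_i}}+(1-\chi)f.$$
Apply the Schauder estimate at scale $r$ to each term of the sum, closing up each graph domain away from the support of $\chi$. The set $\Omega_{a_0}\cap B(z_0,2r)$ lies inside the piece with $i=0$ and outside all the others. On this set, the Beurling transform of each term is therefore bounded by $C/\delta$, with Hölder constant at most $C\delta^{-1}r^{-\beta}$.

On the same set, $\mathcal B((1-\chi)f)$ is bounded by $C\delta^{-1}\ln(A/r)$ and its gradient by $C/(\delta r)$.

It follows that $|(\mathcal Bf)\circ Z|\le C\delta^{-1}\ln(H/\delta)$. Moreover, $(\mathcal Bf)\circ Z$ has Hölder constant at most $C\delta^{-1}r^{-\beta}$ for pairs of labels at distance at most $r/A$. For other pairs we use the supremum bound. The chain rule in (2.1) now gives (2.2). □

**Lemma 2.2.** *The set $\mathcal O$ is open and $\mathcal G:\mathcal O\to X$ is real analytic. Hence (1.5) has a unique maximal smooth solution for any data in $\mathcal O\times X$. On compact time intervals this solution depends continuously on the data and on $\kappa$.*

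*Proof.* Elements of $\mathcal O$ are bi-Lipschitz, so $\mathcal O$ is open. By Lemma 2.1, $\mathcal G$ is locally bounded.

Let $Z\in\mathcal O$ and let $\eta\in X$ be small. For each $a$, the function $s\mapsto\overline{\mathcal G[Z+s\eta](a)}$ is holomorphic in $|s|<2$, by (1.5). Cauchy's formula bounds its Taylor coefficients in the norm of $X$, so the Taylor series converges in $X$. Thus $\overline{\mathcal G}$ is locally bounded and holomorphic along complex lines, hence holomorphic. The rest is Picard's theorem. □

### 2.2. Ptolemaic maps.

**Lemma 2.3.** *Let $Z(a)=ga+h(\bar a)$, where $h\in X$ is holomorphic and $\max|h'|<|g|$. Then $Z\in\mathcal O$, $J=|g|^2-|h'(\bar a)|^2$, and*
$$\mathcal G[Z](a)=\frac a{\bar g}. \tag{2.4}$$

*Proof.* Put $\iota(a)=\bar a$ for $|a|\le1$ and $\iota(a)=1/a$ for $|a|\ge1$. This is a $1$-Lipschitz map of the plane into $\overline D$. Hence
$$\Lambda(a)=ga+h(\iota(a))$$
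is $g$ times the sum of the identity and a contraction. So $\Lambda$ is a bi-Lipschitz homeomorphism of $\mathbb C$. It equals $Z$ on $\overline D$ and is holomorphic outside $\overline D$.

The function $w=g^{-1}\,\iota\circ\Lambda^{-1}$ is Lipschitz, vanishes at infinity, and is holomorphic outside $\overline\Omega$. Inside $\Omega$, inverting $dz=g\,da+h'\,d\bar a$ gives $\partial\bar a/\partial\bar z=g/J$. Therefore $\partial_{\bar z}w=f$ in the whole plane. By Liouville's theorem $w=\mathcal Cf$, and (2.1) gives $\overline{\mathcal G[Z]}=\bar a/g$. □

*Remark.* The force on a given particle does not depend on $h$. The self-induced force $E=\kappa a/\bar g$ satisfies
$$\partial_zE=\frac{k\rho}2,\qquad \partial_{\bar z}E=-\frac{k\rho}{2}\,\frac{h'(\bar a)}{\bar g}.$$
The first term is the one kept in the REP system. The second is the traceless Riesz term that REP discards. It is as large as the first near breakdown, but here it is determined by the local deformation.

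The inequality in the next lemma is, in non-strict form, a classical property of convex sets due to Grötzsch; see [11]. The proof below uses Pommerenke's representation by the angle seen from a boundary point.

**Lemma 2.4.** *Let $\Phi(\zeta)=g_0\zeta+h_0(1/\zeta)$, with $g_0>0$, map $|\zeta|>1$ conformally onto the exterior of a smooth bounded convex domain. Then $\max|h_0'|<g_0$.*

*Proof.* Fix $\zeta_0=e^{is_0}$. By convexity, $\arg(\Phi(e^{is})-\Phi(\zeta_0))$ is nondecreasing for $s_0<s<s_0+2\pi$, with total increase $\pi$. Write its derivative as $\pi\mu(s)$, so that $\mu$ is a bounded probability density. Then
$$\log\frac{\Phi(\zeta)-\Phi(\zeta_0)}{g_0(\zeta-\zeta_0)}=\int\log\Big(1-\frac{e^{is}}\zeta\Big)\mu(s)\,ds.$$
Indeed, both sides are holomorphic for $|\zeta|>1$, continuous up to the circle and zero at infinity. On the circle their imaginary parts have the same angular derivative, $\pi\mu-\frac12$.

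Now set $\zeta=\zeta_0$. This expresses $\log(\Phi'(\zeta_0)/g_0)$ as a nontrivial average of boundary points of the region
$$\{\log(1-w):|w|<1\}=\{x+iy:\ |y|<\tfrac\pi2,\ x<\ln(2\cos y)\}.$$
The region is strictly convex, so the average lies inside it. Hence $|h_0'(1/\zeta_0)|=|\Phi'(\zeta_0)-g_0|<g_0$. The maximum principle completes the proof. □

Writing $R=|g|$, equation (1.7) conserves $\ell=\operatorname{Im}(\bar g\dot g)$ and gives

$$\ddot R=\frac\kappa R+\frac{\ell^2}{R^3}-\nu^2R,\qquad \dot R^2+W(R)=\text{const},\qquad W(R):=\nu^2R^2+\frac{\ell^2}{R^2}-2\kappa\ln R. \tag{2.5}$$

Since $W(0^+)=\infty$, the function $g$ stays away from zero and exists for all time.

**Proof of Theorem 1.1.** Let $Z=g(t)a+h(t,\bar a)$ with $g,h$ given by (1.7). As long as $\max|h'|<|g|$, Lemma 2.3 gives $Z\in\mathcal O$ and
$$\ddot Z+\nu^2Z=(\ddot g+\nu^2g)a=\kappa\,\mathcal G[Z].$$
By Lemma 2.2 this is the solution. If (1.8) first fails at time $T$, then $\min J\to0$ as $t\uparrow T$, so $\rho=m/(\pi J)$ is unbounded.

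Now let a smooth convex domain be given, with a smooth normal velocity $v_n$ on its boundary. Take $\Phi$, $g_0$ and $h_0$ from Lemma 2.4. The map $\Lambda$ of Lemma 2.3 equals $\Phi$ outside $D$, so $g_0a+h_0(\bar a)$ maps $D$ onto the domain.

Let $Q$ be bounded and holomorphic in $|\zeta|>1$, with $\operatorname{Re}Q=(v_n\circ\Phi)/|\Phi'|$ on the circle. Define $g_1$ and $h_1$ by
$$g_1\zeta+h_1(1/\zeta)=\zeta\,\Phi'(\zeta)Q(\zeta).$$
The outward normal is $\zeta\Phi'/|\Phi'|$, so the normal velocity is $|\Phi'|\operatorname{Re}Q=v_n$. The mass enters only through $\kappa$ and is arbitrary. □

### 2.3. Disc data.

The scaling $Z\to bZ$, $\kappa\to b^2\kappa$, with $b>0$, preserves (1.5), $\rho$ and $\nabla U$. So we may assume that the disc has radius one. Since $2\partial_zU_0=d_0+i\omega_0$ is constant, $U_0-\frac12(d_0+i\omega_0)z$ is antiholomorphic. Thus disc data are Ptolemaic, with

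$$g_0=1,\qquad h_0'=0,\qquad g_1=\frac{d_0+i\omega_0}2,\qquad \kappa=\frac{k\rho_0}2,\qquad \ell=\frac{\omega_0}2. \tag{2.6}$$

The local shear $\sigma=|h_1'(\bar a)|$ satisfies

$$4\sigma^2=(u_x-v_y)^2+(u_y+v_x)^2=\Gamma_0+\omega_0^2,\qquad \det M_0=|g_1|^2-\sigma^2, \tag{2.7}$$

where the derivatives are those of the initial velocity.

## 3. 2D EP WITH ZERO BACKGROUND

In this section $\nu=0$. We first describe the function $R$.

**Lemma 3.1.** *As $t\to\infty$, we have $\dot R\to\infty$ and $R/t\to\infty$. There is a time $t_*>0$ such that $t\dot R-R$ is negative on $[0,t_*)$ and positive afterwards. In particular, $\min_{t>0}R/t=\dot R(t_*)$.*

*Proof.* By (2.5), $R$ is strictly convex. If it were bounded, $\ddot R$ would be bounded below by a positive constant, which is impossible. So $R\to\infty$, and the energy identity gives $\dot R\to\infty$.

The function $t\dot R-R=t^2\frac{d}{dt}(R/t)$ is negative at $t=0$ and has derivative $t\ddot R>0$. It must change sign, because $R/t\to\infty$. □

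For disc data the Jacobian is
$$J=R^2-\sigma^2t^2. \tag{3.1}$$
It satisfies almost the same equation as its restricted counterpart.

**Lemma 3.2.** *Consider disc data and fix a label. Let $(\rho_r,M_r)$ be the REP solution with data $(\rho_0,M_0)$ at that label, and put $J_r=\rho_0/\rho_r$. Then*
$$\ddot J_r=k\rho_0+2\det M_0+k\rho_0\ln J_r, \tag{3.2}$$
$$\ddot J=k\rho_0+2\det M_0+k\rho_0\ln(J+\sigma^2t^2). \tag{3.3}$$
*Moreover, $J\ge J_r$ as long as the REP solution exists.*

*Proof.* Let $\dot F=M_rF$ with $F(0)=I$. Then $J_r=\det F$ and $\ddot F=\kappa F/J_r$. Hence $\frac d{dt}\det\dot F=\kappa\dot J_r/J_r$, so that $\det\dot F=\det M_0+\kappa\ln J_r$. Also $\ddot J_r=2\kappa+2\det\dot F$. This proves (3.2).

For the full system, (1.7) gives
$$|\dot g|^2=|g_1|^2+\kappa\ln R^2,\qquad \frac{d^2}{dt^2}R^2=2|\dot g|^2+2\kappa.$$
Together with (3.1) and (2.7), this proves (3.3).

Both Jacobians start with value $1$ and slope $d_0$, so they coincide if $\sigma=0$. Let $\sigma>0$ and put $e=J-J_r$. Then
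$$\ddot e=k\rho_0\ln\Big(1+\frac{e+\sigma^2t^2}{J_r}\Big).$$
Since $e=o(t^2)$, we have $\ddot e>0$ for small $t>0$. This persists as long as $e\ge0$, and so $e$ stays positive. □

**Proof of Theorem 1.2.** By Theorem 1.1 and (3.1), the solution is global exactly when $\max\sigma<R(t)/t$ for all $t>0$. The minimum of $R/t$ is attained, by Lemma 3.1. With (2.7), this is (i).

For (ii), let $\omega_0=0$. Put $s=\dot R/\sqrt{2\kappa}$, with initial value $s_0=d_0/(2\sqrt{k\rho_0})$. By (2.5), $R=e^{s^2-s_0^2}$ and $\dot s=\sqrt{\kappa/2}\,/R$. Therefore
$$t=\sqrt{2/\kappa}\;e^{-s_0^2}\big(\Psi(s)-\Psi(s_0)\big).$$
At $y_*:=s(t_*)>0$, the relation $t\dot R=R$ becomes
$$\Psi(y_*)-\frac{e^{y_*^2}}{2y_*}=\Psi(s_0),$$
and $\Gamma_*=4\dot R(t_*)^2=4k\rho_0y_*^2$. The function $\Psi(y)-e^{y^2}/(2y)$ is increasing for $y>0$, with derivative $e^{y^2}/(2y^2)$. This proves (ii).

The first claim in (iii) is Lemma 3.2. For the second, take $d_0=\omega_0=0$. By [14, Theorem 1.1], the REP solution is global only if $\Gamma_0\le2k\rho_0$. On the other hand, $e^{y_*^2}=2y_*\Psi(y_*)<2y_*^2e^{y_*^2}$. So $y_*^2>\frac12$ and $\Gamma_*>2k\rho_0$. Numerically, $y_*=0.9241\ldots$ □

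## 4. 2D EP WITH NON-ZERO BACKGROUND

Now $\nu>0$. The potential $W$ in (2.5) is strictly convex in $\ln R$ and tends to infinity at both ends. So $R$ is either constant, or periodic with a minimal period $T_R$. Its minimum $R_-$ is the smallest positive root of
$$W(R)=\dot R(0)^2+W(|g_0|). \tag{4.1}$$
We call the data *resonant* if $R$ is not constant and $\nu T_R/\pi$ is rational.

The following lemma applies to Ptolemaic clouds of any shape.

**Lemma 4.1.** *Set*
$$q=\frac12\max_{\overline D}\Big(\Big|h_0'+\frac i\nu h_1'\Big|+\Big|h_0'-\frac i\nu h_1'\Big|\Big).$$
*If $q<R_-$, the solution is global. If $q>R_-$ and the data are not resonant, the density blows up in finite time.*

*Proof.* By (1.7), $h'=A_+e^{i\nu t}+A_-e^{-i\nu t}$, where $A_\pm=\frac12(h_0'\mp ih_1'/\nu)$. So $|h'(t,a)|$ has period $\pi/\nu$ in $t$, and its maximum over $t$ is $|A_+|+|A_-|$. If $q<R_-$, then (1.8) holds.

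Suppose $q>R_-$. At some label, $|h'|>R_-$ on an open set of times that has period $\pi/\nu$. If $R$ is constant, (1.8) fails at those times. Otherwise $R=R_-$ along a progression $t_0+nT_R$. In the non-resonant case this progression is dense modulo $\pi/\nu$, so again (1.8) fails. □

For resonant data, (1.8) need only be checked over one common period.

**Lemma 4.2.** *The parameters $(\rho_0,d_0,\omega_0)$ of resonant disc data form a set of measure zero.*

*Proof.* The function $R$ is constant only on the curve $d_0=0$, $\kappa+\ell^2=\nu^2$. The complement of this curve in the three-dimensional parameter space is connected. On it, $T_R$ is real analytic by the implicit function theorem.

As the parameters approach a point of the curve, $T_R$ tends to the linearized period
$$\frac{2\pi}{\sqrt{W''(1)/2}}=\frac{2\pi}{\sqrt{2\nu^2+2\ell^2}}.$$
This varies along the curve, so $T_R$ is not constant. Hence each level set of $T_R$ has measure zero, and the resonant set is a countable union of level sets. □

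**Proof of Theorem 1.3.** For disc data, (2.6) and (2.7) give
$$q^2=\frac{\max\sigma^2}{\nu^2}=\frac{\Gamma_{\max}+\omega_0^2}{2kc}.$$
Substitute $R^2=\Sigma/(2kc)$ and (2.6) into (4.1), and multiply by $4$. The result is
$$d_0^2=\Sigma-2kc+\omega_0^2\Big(\frac{2kc}\Sigma-1\Big)+2k\rho_0\ln\frac{2kc}\Sigma,$$
which is (1.9). So $\Sigma_*=2kc\,R_-^2$, and $\Sigma_*\le2kc$ because $R(0)=1$. Lemmas 4.1 and 4.2 now give both claims. □

## 5. STABILITY OF THE THRESHOLDS

From here on the solutions of (1.5) are not assumed to be Ptolemaic. We write $\|\cdot\|$ for the norm of $X$ and $\mathrm{id}$ for the map $a\mapsto a$. By Lemma 2.3, $\mathcal G[\mathrm{id}]=\mathrm{id}$.

### 5.1. Sub-critical data.

We begin by diagonalizing $L=D\mathcal G[\mathrm{id}]$. Given $\eta\in X$, solve
$$\Delta\chi=\operatorname{div}\eta,\qquad \Delta\psi=\operatorname{curl}\eta\quad\text{in }D,\qquad \chi=\psi=0\quad\text{on }\partial D.$$
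With gradients written as complex numbers, set
$$\eta_-=\nabla\chi,\qquad \eta_+=i\nabla\psi,\qquad \eta_0=\eta-\eta_+-\eta_-.$$
Then $\eta_0$ is antiholomorphic. By Schauder theory these three projections are bounded on $X$, and
$$\|\eta_+\|\le C\|\operatorname{curl}\eta\|_{C^\alpha}. \tag{5.1}$$

**Lemma 5.1.** *$L\eta=\eta_+-\eta_-$.*

*Proof.* Lemma 2.3 gives $\mathcal G[\mathrm{id}+s\eta_0]=\mathrm{id}$ for small $s$, so $L\eta_0=0$.

Differentiating (1.5), and using $\mathcal B\mathbf 1_D=0$ in $D$, we find $\overline{L\eta}=-\mathcal B(\eta\mathbf 1_D)$ for every $\eta$. The function $F=\chi+i\psi$, extended by zero, is Lipschitz, and $\eta_++\eta_-=2\partial_{\bar a}F$. Since $\mathcal B\,\partial_{\bar a}F=\partial_aF$, we get
$$L(\eta_++\eta_-)=-2\partial_{\bar a}\bar F=\eta_+-\eta_-.\qquad\square$$

The next lemma provides a trapping region. It uses a time-dependent dilation of the kind introduced by Dolbeault and Rein [8].

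**Lemma 5.2.** *Let $c=0$ and $\kappa=1$. There is an $\varepsilon>0$ with the following property. Suppose that at some time $t_0$, for some $r_0>0$ and $v_0>1/\varepsilon$,*
$$\|Z/r_0-\mathrm{id}\|+\|\dot Z/v_0-\mathrm{id}\|<\varepsilon.$$
*Then the solution is smooth for all $t\ge t_0$.*

*Proof.* Let $\ddot r=1/r$, with $r(t_0)=r_0$ and $\dot r(t_0)=v_0$. Set
$$Y=Z/r,\qquad V=\dot Z/\dot r,\qquad \tau=\ln\dot r.$$
Since $\mathcal G[rY]=\mathcal G[Y]/r$ and $d\tau/dt=1/(r\dot r)$, equation (1.5) becomes
$$Y_\tau=e^{2\tau}(V-Y),\qquad V_\tau=\mathcal G[Y]-V.$$

Fix a small $\varepsilon_1>0$. We argue on an interval where $\|Y-\mathrm{id}\|$ and $\|V-\mathrm{id}\|$ are at most $\varepsilon_1$. Put $P=V-Y$ and $N=\mathcal G[V]-V$. By Lemma 2.2,
$$V_\tau=N+O(\|P\|),\qquad P_\tau=-e^{2\tau}P+N+O(\|P\|),$$
$$N_\tau=(L-I)N+O(\varepsilon_1\|N\|+\|P\|).$$

By Lemma 5.1, the operator $L-I$ acts as $-2$, $-1$ and $0$ on the components $N_-$, $N_0$ and $N_+$. The neutral component $N_+$ is small, for the following reason. Both the Coulomb force and the position vector are gradient fields on $V(D)$, so the matrix $\nabla N(\nabla V)^{-1}$ is symmetric. Hence $\|\operatorname{curl}N\|_{C^\alpha}\le C\varepsilon_1\|N\|$, and (5.1) gives
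$$\|N_+\|\le C\varepsilon_1\|N\|.$$

Let $x$ and $y$ be the sizes of $N$ and $P$ in the equivalent norm $\|\eta_+\|+\|\eta_-\|+\|\eta_0\|$. Their upper right derivatives satisfy
$$x_\tau\le-(1-C\varepsilon_1)x+Cy,\qquad y_\tau\le-(e^{2\tau}-C)y+Cx,$$
with $C$ independent of $\varepsilon_1$ and $\varepsilon$. Choose $\varepsilon_1\le\vartheta:=1/(8C)$. Since $e^{2\tau}\ge\varepsilon^{-2}$, for small $\varepsilon$ we obtain
$$(x+\vartheta y)_\tau\le-\tfrac12(x+\vartheta y).$$

Initially $x+\vartheta y=O(\varepsilon)$. So $\|P\|=O(\varepsilon)$ and $\int\|V_\tau\|\,d\tau=O(\varepsilon)$. For small $\varepsilon$, both $Y$ and $V$ therefore stay within $\varepsilon_1/2$ of $\mathrm{id}$. This closes the bootstrap. On that ball $\mathcal G$ is bounded and Lipschitz, so the solution continues for all time. □

### 5.2. Super-critical data.

For any solution of (1.5), the divergence of the force is $k(\rho-c)$. Differentiating $J=\det\nabla Z$ twice therefore gives
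$$\ddot J=2\kappa-2\nu^2J+2\det\nabla\dot Z. \tag{5.2}$$
The Riesz term does not appear explicitly. We will show that the right side remains integrable up to the collapse.

**Lemma 5.3.** *Assertion (ii) of Theorem 1.4 holds.*

*Proof.* Let $Z^*$ be the Ptolemaic solution and $J^*$ its Jacobian. Put $\beta=\min\{\alpha,\frac15\}$.

By transversality, there are $\gamma>0$ and a neighborhood $S\subset\overline D$ of the zero set of $J^*(T,\cdot)$ such that, for $t\le T$ close to $T$,
$$\dot J^*\le-4\gamma\quad\text{on }S,\qquad J^*\ge4\gamma\quad\text{off }S.$$
Choose $A\ge2$ so that $\|\nabla Z^*\|_{C^\beta}$, $\|\nabla\dot Z^*\|_{C^\beta}$ and $|\dot J^*|$ are at most $A/4$ on $[0,T]$. For small $\epsilon>0$ set
$$t_0=T-\epsilon,\qquad t_1=t_0+A\epsilon/\gamma.$$
Constants below do not depend on $\epsilon$.

By Lemma 2.2, every solution with sufficiently close data exists on $[0,t_0]$. At time $t_0$ it satisfies
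$$\|\nabla Z\|_{C^\beta},\ \|\nabla\dot Z\|_{C^\beta}\le\frac A2,\qquad \dot J\le-2\gamma\ \text{ on }S,\qquad J\ge2\gamma\ \text{ off }S,$$
and $J(t_0,a_*)\le A\epsilon/2$ at some $a_*\in S$.

*Step 1: bootstrap assumption.* Suppose the solution is smooth on $[t_0,t_2]$, where $t_2\le t_1$, and that on this interval
$$|\nabla Z|\le A,\qquad \dot J\le-\gamma\ \text{ on }S,\qquad J\ge\gamma\ \text{ off }S. \tag{5.3}$$
Write $s=t_2-t$, so that $s\le C\epsilon$. Since $J(t_2,\cdot)>0$, (5.3) gives $J(t,\cdot)\ge\gamma s$ on $\overline D$. Thus Lemma 2.1 applies with $\delta=\gamma s$.

*Step 2: growth of the Hölder norm.* Let $H(t)=2+[\nabla Z(t)]_\beta$. Integrating (1.5) twice and using (2.2), we get
$$H(t)\le2A+A(t-t_0)+C\int_{t_0}^t(t-t')\,\frac{H(t')}{(t_2-t')^{2+\beta}}\ln\frac{H(t')}{\gamma(t_2-t')}\,dt'.$$
Compare this with $K=\exp(s^{-2\beta})$. For small $\epsilon$ we have $K(t_0)>2A$, $\dot K(t_0)>A$, and
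$$\ddot K\ge4\beta^2s^{-2-4\beta}K\ge Cs^{-2-\beta}K\ln\frac K{\gamma s}.$$
The integrand above is increasing in $H$. Hence $H<K$ on $[t_0,t_2)$, that is, $\ln H\le s^{-2\beta}$.

*Step 3: closing the bootstrap.* The first bound in (2.2) is only logarithmic in $H$. It gives
$$|\nabla\ddot Z|\le Cs^{-1-2\beta},\qquad\text{and so}\qquad|\nabla\dot Z|\le Cs^{-2\beta}.$$
By (5.2), $|\ddot J|\le Cs^{-4\beta}$, which is integrable because $4\beta<1$. Thus $\nabla Z$, $J$ and $\dot J$ change by at most $C\epsilon^{1-4\beta}$ on $[t_0,t_2]$. For small $\epsilon$, all the inequalities in (5.3) are therefore strict. By continuity, (5.3) holds for as long as the solution exists within $[t_0,t_1]$.

*Step 4: breakdown.* If the solution were smooth up to and including $t_1$, we would have
$$J(t_1,a_*)\le A\epsilon/2-\gamma(t_1-t_0)<0,$$
which is impossible. So its life span $T'$ lies in $(t_0,t_1]$, within $C\epsilon$ of $T$.

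Finally, suppose the density stays bounded up to $T'$. Then $J$ is bounded below and $|\nabla Z|\le A$. Lemma 2.1, now with exponent $\alpha$, gives $\|\mathcal G[Z]\|\le CH\ln H$, where $H=2+[\nabla Z]_\alpha$. Comparison with $\exp(e^{Ct})$ shows that $H$ stays bounded. Hence $(Z,\dot Z)$ converges in $X\times X$ as $t\uparrow T'$, and the limit has positive Jacobian. Since the solution cannot be continued, the limit map is not injective. □

**Proof of Theorem 1.4.** For (i), replace $Z(t)$ by $Z(t/\sqrt\kappa)$. This reduces the problem to $\kappa=1$ and changes the data continuously. Write $g=Re^{i\theta}$ for the Ptolemaic solution. Then
$$\frac{e^{-i\theta}Z}{R}=a+e^{-i\theta}\,\frac{h_0(\bar a)+th_1(\bar a)}R,\qquad \frac{e^{-i\theta}\dot Z}{\dot R}=\Big(1+\frac{i\ell}{R\dot R}\Big)a+e^{-i\theta}\,\frac{h_1(\bar a)}{\dot R}.$$
By Lemma 3.1, both expressions converge to $\mathrm{id}$ in $X$ as $t\to\infty$, and $\dot R\to\infty$.

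Equation (1.5) is invariant under constant rotations. So, after a rotation, the hypothesis of Lemma 5.2 holds at some finite time $t_0$. That hypothesis is an open condition. By Lemma 2.2, it also holds at $t_0$ for all nearby data, and these solutions are therefore global.

Assertion (ii) is Lemma 5.3.

It remains to consider disc data with $c=0$ and $\Gamma_{\max}>\Gamma_*$. By Lemma 3.1, the first zero of (3.1) occurs at a time $T<t_*$. At any label where $J(T,\cdot)$ vanishes we have $\sigma=R/T$. Hence
$$\dot J=2R\dot R-2\sigma^2T=\frac{2R}{T}\,(T\dot R-R)<0,$$
so the breakdown is transversal. □
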